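\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Automorphisms of Fulton--MacPherson compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism group of the Fulton--MacPherson compactification $X[n]$ for every smooth complex projective variety $X$ and every $n\geq 3$. It equals $S_n\times\Aut(X)$ precisely when no nonzero abelian variety acts faithfully on $X$ and $(X,n)\neq(\PP^2,3)$. This proves a conjecture of Massarenti on varieties of general type. We also show that, squares of curves aside, $X[n]$ determines both $X$ and $n\geq 2$.
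\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
Varieties are complex and irreducible, and $X$ and $Y$ always stand for smooth projective varieties of positive dimension.

The Fulton--MacPherson compactification $X[n]$ \cite{FM94} of the space of $n$ distinct labeled points on $X$ is obtained from $X^n$ by blowing up all diagonals. We write $\beta:X[n]\to X^n$ for the blowdown. This space is a counterpart for arbitrary $X$ of $\overline{M}_{0,n}$, whose automorphism group is $S_n$ for $n\geq5$ by a theorem of Bruno and Mella \cite{BM13}. The group $S_n\times\Aut(X)$ acts faithfully on $X[n]$, and we call its elements the \emph{natural} automorphisms.

Massarenti \cite{Ma17} computed the identity component of $\Aut(X[n])$. For $n\geq3$, he showed that all automorphisms are natural if $X$ is a curve of genus other than $1$, or a product of curves of genus at least $2$, and he conjectured the same for every $X$ of general type. Here we compute $\Aut(X[n])$ with no hypothesis on $X$. Apart from two sporadic cases, the only new automorphisms are those which translate a configuration by an amount depending on the configuration.

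\begin{definition}
Let $A_X$ be the largest abelian subvariety of the algebraic group $\Aut^0(X)$. A \emph{shear} is an automorphism of $X[n]$ of the form
\[ s_a(z)=a(\beta(z))\cdot z, \]
where $a:X^n\to A_X$ is a morphism.
\end{definition}

Lemma \ref{lem:shears} says which morphisms $a$ give automorphisms.

\begin{theorem}\label{thm:aut}
Let $n\geq3$. Every automorphism of $X[n]$ is the composition of a shear and a natural automorphism, except in the following two cases.
\begin{enumerate}
\item If $X=\PP^2$ and $n=3$, then $\Aut(X[3])\cong S_3\times(\mathrm{PGL}_3\rtimes\mathbb{Z}/2)$. The extra involution exchanges the vertices and the sides of a triangle.
\item If $X$ is a curve of genus $1$ and $n=3$, then $\Aut(X[3])$ is the stabilizer of the small diagonal in $\Aut(X^3)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:natural}
Let $n\geq 3$. Then $\Aut(X[n])=S_n\times\Aut(X)$ if and only if $A_X=0$ and $(X,n)\neq(\PP^2,3)$. In particular, this holds if $X$ is of general type.
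\end{corollary}

The main step is to recover $\beta$ from the abstract variety $X[n]$. We say that an isomorphism $X[n]\to Y[n]$ \emph{descends} if it lies over an isomorphism $X^n\to Y^n$.

\begin{theorem}\label{thm:iso}
Let $n,m\geq2$, and let $\phi:X[n]\to Y[m]$ be an isomorphism. Then:
\begin{enumerate}
\item $n=m$;
\item $\phi$ descends, unless $n=3$ and $X\cong\PP^2$; and
\item $X\cong Y$, unless $n=2$ and $\dim X=1$.
\end{enumerate}
\end{theorem}

When $K_X$ is nef, descent of automorphisms is much easier, and was observed in \cite{Ma17}. In general, $X[n]$ has other birational contractions which must be told apart from $\beta$.

\subsection{Collinear configurations and outline of proof}
As in \cite{BM13,Ma17}, we study $\phi$ by composing it with forgetful maps, here the $m$ projections $Y[m]\to Y$. We restrict these compositions to the fibers of $\beta$ over the small diagonal, which parametrize configurations in a tangent space of $X$.

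Suppose that $\dim X\geq2$ and $\dim Y\leq\dim X$. We show that such a restriction remembers at most the direction between one pair of points. It is therefore constant on the configurations which lie on a given tangent line. These form a copy of $\overline{M}_{0,n+1}$, and the only fibers of $Y[m]\to Y^m$ which can contain it turn out to be those over the small diagonal. A dimension count then leaves two possibilities: either $\phi$ descends, or $n=3$ and $X$ is a surface, in fact the plane.

It remains to describe the automorphisms of $X^n$ which preserve the diagonals. From their action on the endomorphisms of the tangent bundle, we obtain a differential equation with coefficients in the Lie algebra of $\Aut^0(X)$. Its solution is the shear.

\subsection*{Structure of the paper}
\begin{enumerate}
\item[\S\ref{sec:spaces}] reviews $X[n]$, constructs the shears and the duality of triangles, and comments on related work.
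\item[\S\ref{sec:small}] treats morphisms from $X[n]$ to varieties of dimension at most $\dim X$. The outcome is Proposition \ref{prop:small}.
\item[\S\ref{sec:powers}] treats automorphisms of $X^n$, independently of \S\ref{sec:small}.
\item[\S\ref{sec:proofs}] recovers the blowdown and deduces the results stated above.
\end{enumerate}
Appendix \ref{app:groups} lists the facts about algebraic groups that we use.

\section{Discussion of the spaces and their automorphisms}\label{sec:spaces}

\subsection{Review of $X[n]$}
Let $d=\dim X$ and $[n]=\{1,\ldots,n\}$. The letters $I,J$ denote subsets of $[n]$ with at least two elements, and $\Delta_I\subset X^n$ is the locus where the coordinates indexed by $I$ agree. We write $\TT_X$ for the tangent bundle, $V_x$ for its fiber at $x$, and $N^1$ for real divisor classes modulo numerical equivalence. Projective spaces parametrize lines. The facts recalled here are found in \cite{FM94,CGK09,Li09}.

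\subsubsection*{The boundary}
The variety $X[n]$ is the blowup of the product of the ideal sheaves of all $\Delta_I$. It is smooth, and can also be obtained by a sequence of blowups with smooth centers. Its boundary has one prime component $D_I$ for each $I$, with $\beta(D_I)=\Delta_I$. This component is exceptional unless $d=1$ and $|I|=2$. If $D_I$ meets $D_J$, then $I$ and $J$ are disjoint or one contains the other. The scheme $\beta^{-1}(\Delta_I)$ is the divisor $\sum_{J\supseteq I}D_J$, and we put
\[ \eta_I=-\sum_{J\supseteq I}D_J. \]
For $d\geq2$, we have
\begin{gather}
N^1(X[n])=\beta^*N^1(X^n)\oplus\bigoplus_I\mathbb{R}\,\eta_I,\label{eq:N1}\\
K_{X[n]}=\beta^*K_{X^n}+\sum_I\bigl(d(|I|-1)-1\bigr)D_I.\label{eq:K}
\end{gather}

\subsubsection*{The fibers of $\beta$}
For a vector space $V$ of dimension $d$, let $T_I^\circ(V)\subset\PP(V^I/V)$ be the space of distinct points $(v_i)_{i\in I}$ modulo translation and scaling. Its closure $T_I(V)$ in $\prod_{J\subseteq I}\PP(V^J/V)$ is the Chen--Gibney--Krashen space, a smooth rational variety of dimension $d(|I|-1)-1$. Let $\theta_J$ be the projections to the factors. Thus $\theta_I$ is birational, and $\theta_{ij}:T_I(V)\to\PP(V)$ records the direction of $v_i-v_j$.

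The fiber of $\beta$ over a point is the product of the spaces $T_I$, formed in the relevant tangent spaces, over the maximal $I$ for which the point lies on $\Delta_I$. On this fiber, $\eta_J$ restricts to $\theta_J^*\OO(1)$ if the point lies on $\Delta_J$, and to $0$ otherwise. In particular, the fiber of $D_{[n]}\to X$ over $x$ is
\[ F_x=T_{[n]}(V_x). \]
Its open subset $F_x^\circ=T^\circ_{[n]}(V_x)$ meets no other $D_I$. As $x$ varies, we obtain morphisms $\theta_{ij}:D_{[n]}\to\PP(\TT_X)$ with connected fibers, and $\eta_{ij}|_{D_{[n]}}=\theta_{ij}^*\OO(1)$.

For a line $\lambda\subset V_x$, the \emph{collinear locus} is
\[ M_\lambda=T_{[n]}(\lambda)\subset F_x. \]
It is isomorphic to $\overline{M}_{0,n+1}$, and every $\theta_{ij}$ maps it to the point $[\lambda]$.

\subsubsection*{Lines}
Let $d\geq2$. An \emph{$ij$-line} is a line $\ell$ in the fiber $\PP^{d-1}$ over a point of $\Delta_{ij}$ which lies on no other diagonal. It meets no $D_I$ other than $D_{ij}$. We have $\eta_{ij}\cdot\ell=1$, and $\eta_I\cdot\ell=0$ for all other $I$.

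\begin{lemma}\label{lem:line}
If a neighbourhood of an $ij$-line $\ell$ is an open subset of a product of two smooth varieties, then one of the two projections is constant on $\ell$.
\end{lemma}

\begin{proof}
The inclusions $\ell\subset\PP^{d-1}\subset D_{ij}\subset X[n]$ filter $\TT_{X[n]}|_\ell$ with quotients $\OO(2)$, $\OO(1)^{d-2}$, $\OO^{d(n-1)}$ and $\OO(-1)$. Hence $\mathrm{Hom}(\TT_\ell,\TT_{X[n]}|_\ell)$ has dimension $1$. The differentials of two nonconstant projections would be independent elements of this space.
\end{proof}

\subsection{Shears and the duality of triangles}
We write $A=A_X$ additively.

\begin{lemma}\label{lem:shears}
For each morphism $a:X^n\to A$, there is $\bar a\in\End(A)$ such that $a(t\cdot x)=a(x)+\bar a(t)$. The morphism $s_a$ is an automorphism if and only if $1+\bar a$ is. If $A\neq0$ and $n\geq3$, then some shear is not natural.
\end{lemma}

\begin{proof}
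The first claim follows from (A4). We then have
\[ s_a(t\cdot z)=\bigl((1+\bar a)(t)+a(\beta(z))\bigr)\cdot z. \]
A general orbit is free by (A3), so $1+\bar a$ is bijective if $s_a$ is. Conversely, if $1+\bar a$ is invertible and $a'=-(1+\bar a)^{-1}a$, then $s_as_{a'}$ is the identity. Thus $s_{a'}$ is a closed immersion of $X[n]$ into itself, and both maps are automorphisms.

If $A\neq0$, there is a nonconstant morphism $b:X\to A$ by (A3). For $a(x)=b(x_1)-b(x_2)$, we have $\bar a=0$. The third coordinate of $s_a$ depends on both $x_1$ and $x_3$, so $s_a$ is not natural.
\end{proof}

The space $\PP^2[3]$ is a well-known smooth model of the space of triangles \cite{KM99,BGS02}, and the duality below is classical. We check that it is regular on this model.

\begin{proposition}\label{prop:duality}
The formula
\[ \delta(x_1,x_2,x_3)=(x_2\times x_3,\ x_3\times x_1,\ x_1\times x_2), \]
in which $\times$ is the cross product, defines an involution of $\PP^2[3]$ which does not descend. It commutes with $S_3$, and acts on $\mathrm{PGL}_3$ by inverse transpose.
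\end{proposition}

\begin{proof}
Work locally on $\PP^2[3]$. Lift each $x_i$ to a nowhere vanishing vector, and let $t_{ij}$ be an equation of $D_{ij}+D_{123}$. The coordinates of $x_i\times x_j$ generate the ideal of $\Delta_{ij}$, so $l_{ij}=(x_i\times x_j)/t_{ij}$ is regular and nowhere zero. This gives a birational morphism $(l_{23},l_{13},l_{12}):\PP^2[3]\to(\PP^2)^3$.

Let $\Lambda$ be the closure of the set of distinct collinear triples. The divisor of $\det(x_1,x_2,x_3)$ is $\Lambda+D_{12}+D_{13}+D_{23}+2D_{123}$, and
\[ l_{12}\times l_{13}=\frac{\det(x_1,x_2,x_3)}{t_{12}t_{13}}\,x_1. \]
Hence the three large diagonals pull back to the divisors $\Lambda+D_{ij}$. Since the $D_{ij}$ are pairwise disjoint, the small diagonal pulls back to $\Lambda$. By the universal property of blowing up, $\delta$ is a morphism $\PP^2[3]\to\PP^2[3]$. It is an involution and satisfies the stated relations, because this is so on nondegenerate triangles. It maps $\Lambda$ onto $D_{123}$, so it does not descend.
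\end{proof}

\subsection{Further remarks and questions}

\begin{remark}
The parallel problems for Hilbert schemes of points and symmetric powers are studied in \cite{BOR20,BSV25,Sa26,Hilb26}. Automorphisms built from maps to an abelian variety acting on $X$, much like our shears, occur there too \cite{BSV25,Sa26}. In that setting, one meets automorphisms of $X^n$ which normalize $S_n$. An automorphism of $X[n]$ need not normalize $S_n$.
\end{remark}

\begin{remark}
The power $X^n$ does not determine $X$. If $\mathfrak a$ is a non-principal ideal in the ring of integers $\mathfrak o$ of an imaginary quadratic field and $\mathfrak a^n$ is principal, then $\mathbb C/\mathfrak a$ and $\mathbb C/\mathfrak o$ are non-isomorphic curves with isomorphic $n$-th powers. Since $X[2]=X^2$ for curves, the exception in Theorem \ref{thm:iso}(3) is needed.
\end{remark}

\begin{remark}
If $d\geq2$, then Theorem \ref{thm:iso} identifies $\Aut(X[2])$ with the stabilizer of the diagonal in $\Aut(X^2)$. Theorem \ref{thm:aut} does not extend to $n=2$: if $X=X_1\times X_2$, one may exchange the $X_1$-coordinates of the two points and keep the others, cf.\ \cite{Ma17}.
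\end{remark}

\begin{question}
Do Theorems \ref{thm:aut} and \ref{thm:iso} hold for Ulyanov's compactification $X\langle n\rangle$ \cite{Ul02}?
\end{question}

\section{Morphisms to varieties of small dimension}\label{sec:small}

In this section, $d\geq2$ and $n\geq2$.

\subsection{Three moving clusters}
Let $|I|\geq3$, and choose a partition $I=I_1\sqcup I_2\sqcup I_3$ into nonempty parts. For $J\subseteq I$, put $\bar J=\{k:J\cap I_k\neq\emptyset\}\subseteq[3]$. Fix $x\in X$ and a line $\lambda\subset V=V_x$.

\begin{lemma}\label{lem:clusters}
There is a morphism $\iota:T_{[3]}(V)\to F_x$ which maps $T_{[3]}(\lambda)\cong\PP^1$ into $M_\lambda$, and such that
\[ \iota^*\eta_J=\begin{cases}\theta_{\bar J}^*\OO(1)&\text{if $J\subseteq I$ and $|\bar J|\geq2$,}\\ 0&\text{otherwise.}\end{cases} \]
\end{lemma}

\begin{proof}
Fix distinct nonzero vectors $u_1,\ldots,u_n\in\lambda$. For distinct $w_1,w_2,w_3\in V$, put
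\[ v_i(t)=tw_k+t^2u_i\quad(i\in I_k),\qquad v_i(t)=u_i\quad(i\notin I). \]
Let $\iota(w)$ be the limit of $v(t)$ in $F_x$ as $t\to0$. If $J\subseteq I$ and $|\bar J|\geq2$, then $\theta_J(\iota(w))$ is the image of $\theta_{\bar J}(w)$ under the linear embedding $\PP(V^{\bar J}/V)\to\PP(V^J/V)$. Otherwise, it does not depend on $w$. These formulas extend $\iota$ to $T_{[3]}(V)$ and prove the lemma.
\end{proof}

Let $C_I=\iota(T_{[3]}(\lambda))\subset M_\lambda$. Then $\eta_J\cdot C_I=1$ if $J\subseteq I$ meets all three parts, and $\eta_J\cdot C_I=0$ otherwise; compare the pairing of curves and divisors in \cite{CGK09}. These numbers form a triangular matrix, so we obtain the following.

\begin{corollary}\label{cor:independent}
The classes $\eta_I$ with $|I|\geq3$ are linearly independent in $N^1(M_\lambda)$.
\end{corollary}

\subsection{Restriction to the fibers over the small diagonal}
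Let $q:X[n]\to Y$ be a morphism with $\dim Y\leq d$, and let $\alpha$ be the pullback of an ample class.

\begin{lemma}\label{lem:pairs}
We have $\alpha=\beta^*L+\sum c_{ij}\eta_{ij}$ with $L\in N^1(X^n)$ and $c_{ij}\geq0$. The number $r$ of nonzero $c_{ij}$ is at most $2$, and $\dim q(F_x)=r(d-1)$ for all $x$.
\end{lemma}

\begin{proof}
Write $\alpha=\beta^*L+\sum c_I\eta_I$, using \eqref{eq:N1}. Intersecting with an $ij$-line gives $c_{ij}\geq0$. Suppose that $c_I\neq0$ for some $I$ with $|I|\geq3$, and take $I$ minimal. Then $c_I=\alpha\cdot C_I>0$. By Lemma \ref{lem:clusters}, $\iota^*\alpha$ is the sum of $c_I\theta_{[3]}^*\OO(1)$ and a nef class, so it is big. Thus $q\iota$ has an image of dimension $2d-1>d$, a contradiction.

It follows that $q|_{F_x}$ contracts the same curves as the product $F_x\to\PP(V_x)^r$ of the maps $\theta_{ij}$ with $c_{ij}>0$. The two images therefore have the same dimension. The directions of one or two pairs of points can be prescribed freely, and two general such directions do not determine the direction of a third pair. So the dimension is $r(d-1)$ if $r\leq2$, and at least $2d-1>d$ if $r\geq3$.
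\end{proof}

\begin{lemma}\label{lem:notonto}
If $X$ is uniruled, then $q(F_x)\neq Y$.
\end{lemma}

\begin{proof}
Suppose that $q(F_x)=Y$, so that $\dim Y=r(d-1)$ with $r\in\{1,2\}$. By \cite[IV.2.9]{Ko96}, there is a morphism $g:\PP^1\to X$ such that
\[ g^*\TT_X\cong\OO(2)\oplus\OO(1)^p\oplus\OO^{d-1-p} \]
for some $p$. The slope $\mu=(2+p)/d$ of this bundle is less than $2$.

Let $\Pi$ be the $r$-th fiber power of $\PP(g^*\TT_X)$ over $\PP^1$, and $f$ the class of a fiber. Let $\zeta_k$ be the sum of $\mu f$ and the pullback of $\OO(1)$ from the $k$-th factor, so that $\zeta_k^d=0$. The $r$ direction maps give a surjection $D_{[n]}\times_X\PP^1\to\Pi$, and the pullback of $\alpha$ to the source is the pullback of a class
\[ \alpha'=c_1\zeta_1+\cdots+c_r\zeta_r+bf,\qquad c_k>0. \]
Hence $\alpha'$ is nef. Since $\dim\Pi=\dim Y+1$, its top self-intersection vanishes. That number is a positive multiple of $b$, so $b=0$. The summand $\OO(2)$ defines a section of $\Pi\to\PP^1$ on which each $\zeta_k$ has degree $\mu-2<0$. This contradicts the nefness of $\alpha'$.
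\end{proof}

\begin{proposition}\label{prop:small}
Assume in addition that $X[n]$ is birational to a power of $Y$. Then one of the following holds:
\begin{enumerate}
\item $q$ factors through $\beta$; or
\item $\dim Y=d$ and $\alpha=\beta^*L+c\,\eta_{ij}$ for some pair $\{i,j\}$ and some $c>0$. Moreover, $q|_{D_{[n]}}=u\circ\theta_{ij}$, where $u:\PP(\TT_X)\to Y$ is finite on each fiber $\PP(V_x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $q(F_x)=Y$, then $Y$ is unirational, and hence so are $X[n]$ and $X$. This contradicts Lemma \ref{lem:notonto}. Therefore $r(d-1)<\dim Y\leq d$, so either $r=0$, or $r=1$ and $\dim Y=d$. In the first case, $q$ contracts the fibers of $\beta$. In the second, it contracts the fibers of $\theta_{ij}:D_{[n]}\to\PP(\TT_X)$. Both maps have connected fibers and smooth targets, which gives the factorizations. Finally, $u$ pulls the ample class back to $c\,\OO(1)$ on $\PP(V_x)$.
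\end{proof}

The next lemma will identify the exceptional surface.

\begin{lemma}\label{lem:surface}
Let $X$ and $Y$ be rational surfaces, and let $u:\PP(\TT_X)\to Y$ be nonconstant on the fibers $\PP(V_x)$. Then $Y\cong\PP^2$.
\end{lemma}

\begin{proof}
Otherwise $\dim N^1(Y)\geq2$, and the classes of square zero span $N^1(Y)$ by the Hodge index theorem. So one of them pulls back to $\xi+L$, where $\xi$ is the class of $\OO(1)$ and $L\in N^1(X)$. Using $\xi^2+c_1(X)\xi+c_2(X)=0$, we find
\[ 0=(\xi+L)^2=(2L-c_1(X))\,\xi+L^2-c_2(X). \]
Thus $c_1(X)^2=4c_2(X)$. Noether's formula now reads $5c_2(X)=12$, which is impossible.
\end{proof}

\section{Automorphisms of Cartesian powers}\label{sec:powers}

In this section $d\geq1$. We put $G=\Aut^0(X)$, $A=A_X$, $\mathfrak g=H^0(X,\TT_X)$ and $\Omega=H^0(X,\Omega^1_X)$.

\begin{proposition}\label{prop:powers}
Let $n\geq3$. Let $\gamma=(\gamma_1,\ldots,\gamma_n)$ be an automorphism of $X^n$ which fixes $\Delta_{[n]}$ pointwise and preserves each $\Delta_{[n]\setminus\{j\}}$. Then there are $g\in\Aut(X)$ and a morphism $a:X^n\to A$ such that
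\[ \gamma_i(x)=a(x)\cdot g(x_i)\quad\text{for all $i$}. \]
\end{proposition}

For the next two lemmas, fix $i$ and write $X^n=X\times S$, where $X$ is the $i$-th factor and $S=X^{n-1}$ is the product of the others.

\begin{lemma}\label{lem:ode}
There is a holomorphic $\mathfrak g$-valued $1$-form $\zeta$ on $S$ such that
\begin{equation}\label{eq:ode}
d\gamma_i(0,w)=\zeta(w)\big|_{\gamma_i(x,s)}
\end{equation}
at every point $(x,s)$ and for every tangent vector $w$ of $S$ at $s$.
\end{lemma}

\begin{proof}
Let $R=\End(\TT_X)$, and let $\mathfrak I\subseteq R$ be the image of $\mathfrak g\otimes\Omega$, a two-sided ideal. By the K\"unneth formula, an endomorphism of $\TT_{X^n}$ is an $n\times n$ matrix with diagonal entries in $R$ and off-diagonal entries in $\mathfrak g\otimes\Omega$. Its restriction to $\Delta_{[n]}\cong X$ is a matrix over $R$ with the same diagonal entries and with off-diagonal entries in $\mathfrak I$.

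Along $\Delta_{[n]}$, the differential of $\gamma$ is an invertible matrix $P$ over $R$. Let $Q=P^{-1}$. Let $\pi_l$ be the projector of $\TT_{X^n}$ onto its $l$-th summand, and $\epsilon_l=(d\gamma)^{-1}\pi_l\,d\gamma$. The restriction of $\epsilon_l$ to $\Delta_{[n]}$ is $Q\pi_lP$, so
\begin{equation}\label{eq:offdiagonal}
Q_{kl}P_{lj}\in\mathfrak I\quad\text{whenever $k\neq j$}.
\end{equation}
A vector in the $l$-th summand is tangent to $\Delta_{[n]\setminus\{l\}}$, and hence so is its image under $Q$. This means that the entries $Q_{kl}$ with $k\neq l$ are all equal.

Let $l\neq j$. Since $n\geq3$, there is $k\notin\{l,j\}$, and $Q_{jl}=Q_{kl}$. Therefore \eqref{eq:offdiagonal} holds for $k=j$ as well, and
\[ P_{lj}=\sum_kP_{lk}Q_{kl}P_{lj}\in\mathfrak I. \]
So $P$ is diagonal modulo $\mathfrak I$, and the diagonal entries of $\epsilon_i-\pi_i$ lie in $\mathfrak I$. It follows that
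\[ \epsilon_i-\pi_i=\sum_\nu\Xi_\nu\otimes\omega_\nu \]
for some global vector fields $\Xi_\nu$ and $1$-forms $\omega_\nu$ on $X^n$. Let $\xi_\nu\in\mathfrak g$ be the $i$-th component of $\gamma_*\Xi_\nu\in\mathfrak g^n$. Since $d\gamma_i=d\gamma_i\circ\epsilon_i$ and $\pi_i(0,w)=0$, we get
\[ d\gamma_i(0,w)=\sum_\nu\omega_\nu(0,w)\,\xi_\nu\big|_{\gamma_i(x,s)}. \]
By the K\"unneth formula again, $w\mapsto\omega_\nu(0,w)$ is a $1$-form on $S$ which does not depend on $x$.
\end{proof}

\begin{lemma}\label{lem:integrate}
There are morphisms $a_i:S\to A$ and $f_i:X\to X$ such that $\gamma_i(x,s)=a_i(s)\cdot f_i(x)$.
\end{lemma}

\begin{proof}
Fix $s_0\in S$, and put $f_i(x)=\gamma_i(x,s_0)$. Given a path $c:[0,1]\to S$ from $s_0$ to $s$, solve the right-invariant equation $\dot g=\zeta(\dot c)\,g$ in $G$ with $g(0)=1$, and put $g_c=g(1)$. By \eqref{eq:ode} and the uniqueness of solutions of ordinary differential equations,
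\begin{equation}\label{eq:transport}
\gamma_i(x,s)=g_c\cdot f_i(x)\quad\text{for all $x\in X$}.
\end{equation}
Since $\gamma_i$ is surjective, $X=G\cdot f_i(X)$.

We claim that $X=A\cdot f_i(X)$. Conjugation by $\gamma$ is an automorphism of $\Aut^0(X^n)=G^n$. Its $i$-th component is a surjective homomorphism $\rho:G\times G^{n-1}\to G$ with $\gamma_i(h\cdot z)=\rho(h)\cdot\gamma_i(z)$. By (A3), holomorphic $1$-forms on $S$ vanish along the orbits of $G_{\mathrm{aff}}^{n-1}$. So \eqref{eq:ode} shows that $\gamma_i$ is invariant under this group, which is therefore in the kernel of $\rho$. Hence $\rho(1\times G^{n-1})$ is an abelian variety, and $G=A\cdot\rho(G\times1)$. As $f_i(X)$ is stable under $\rho(G\times1)$, the claim follows.

If $c$ is a loop, then $g_c$ fixes $f_i(X)$ pointwise by \eqref{eq:transport}. It also commutes with $A$, so $g_c=1$ by the claim. Thus $g_c$ depends only on the endpoint of $c$, and defines a holomorphic map $a_i:S\to G$ with $a_i(s_0)=1$. This map is algebraic because $S$ is projective, and it takes values in $A$ by (A2).
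\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:powers}]
By (A4), $a_i=\sum_{j\neq i}b_{ij}(x_j)$ for some morphisms $b_{ij}:X\to A$. Since $\gamma$ fixes $\Delta_{[n]}$ pointwise, $f_i(y)=\bigl(-\sum_{j\neq i}b_{ij}(y)\bigr)\cdot y$, and so
\begin{equation}\label{eq:gamma}
\gamma_i(x)=\Bigl(\sum_{j\neq i}\bigl(b_{ij}(x_j)-b_{ij}(x_i)\bigr)\Bigr)\cdot x_i.
\end{equation}
Choose $y_0\in X$ with trivial stabilizer in $A$. Adding constants to the $b_{ij}$ does not affect \eqref{eq:gamma}, so we may assume that $b_{ij}(y_0)=0$. Take $x_j=y$, and all other coordinates equal to $y_0$. Then $\gamma_i(x)=b_{ij}(y)\cdot y_0$ for $i\neq j$. These points coincide, because $\gamma$ preserves $\Delta_{[n]\setminus\{j\}}$. Thus $b_{ij}=b_j$ does not depend on $i$, and \eqref{eq:gamma} becomes $\gamma_i(x)=a(x)\cdot g(x_i)$, where
\[ a(x)=\sum_{j=1}^nb_j(x_j)\quad\text{and}\quad g(y)=\bigl(-a(y,\ldots,y)\bigr)\cdot y. \]
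If $g(y)=g(y')$, then $\gamma(y',y,\ldots,y)\in\Delta_{[n]}$, so $y=y'$. An injective endomorphism of a smooth complex projective variety is an automorphism.
\end{proof}

\section{The isomorphisms}\label{sec:proofs}

Let $n,m\geq2$, and use $\phi$ to identify $X[n]$ and $Y[m]$ with one variety $Z$. Objects attached to $Y[m]$ carry a prime, as in $\beta':Z\to Y^m$ and $D'_J$. Let $q_1,\ldots,q_m:Z\to Y$ be the components of $\beta'$, and $\alpha_k$ the pullback by $q_k$ of a fixed ample class.

\subsection{The number of points}

\begin{proposition}\label{prop:number}
We have $n=m$, and hence $\dim X=\dim Y$.
\end{proposition}

\begin{proof}
Suppose that $m>n$, so that $\dim Y<d$. By Proposition \ref{prop:small}, $\beta'=\gamma\beta$ for a birational morphism $\gamma:X^n\to Y^m$. Let $\Sigma\subsetneq X^n$ be the union of its positive-dimensional fibers, a closed subset.

Call a subvariety of $X^n$ obtained by fixing all coordinates but the $i$-th an \emph{$i$-axis}. All $i$-axes are copies of $X$, and a divisor class on $X^n$ has numerically the same restriction to each of them. Hence $\gamma$ contracts the same curves in each $i$-axis. Let $B_i\subset X$ be the union of these curves. It is a proper closed subset, since $\gamma$ is birational. We claim that
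\begin{equation}\label{eq:Sigma}
\Sigma=\bigcup_i\{x:x_i\in B_i\}.
\end{equation}
The inclusion $\supseteq$ is clear. The fibers of $\gamma$ are images of fibers of $\beta'$, which are smooth and rational. So each $x\in\Sigma$ lies on a contracted rational curve $(g_1,\ldots,g_n):\PP^1\to X^n$. This map factors through the diagonal of $(\PP^1)^n$, so its class is the sum of the classes of the curves $g_i$ in the axes. Each nonconstant $g_i$ is then contracted, which proves \eqref{eq:Sigma}.

By \eqref{eq:Sigma}, $\gamma$ is generically finite on $\Delta_{[n]}$, as it is on every axis. Since $m\geq3$, the divisor $D'_{[m]}$ is $\beta'$-exceptional. Therefore $W=\beta(D'_{[m]})$ is either a diagonal or a divisorial component of $\Sigma$. In the first case it contains $\Delta_{[n]}$, and in the second it contains an axis. Either way $\dim\gamma(W)\geq d$, whereas $\gamma(W)=\Delta'_{[m]}\cong Y$.
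\end{proof}

From now on $m=n$, and the roles of $X$ and $Y$ are symmetric. If $d\geq2$, then $X^n$ and $Y^n$ have the same Picard number by \eqref{eq:N1}, so a birational morphism between them is an isomorphism. Thus $\phi$ descends as soon as one of $\beta$, $\beta'$ factors through the other.

\subsection{Recovering the blowdown}
Assume that $d\geq2$.

\subsubsection*{The case $n\geq3$}

\begin{lemma}\label{lem:collinear}
Every collinear locus $M_\lambda$ of $X[n]$ is contained in $D'_{[n]}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:small}, $\beta'$ maps $M_\lambda$ to a point $y$. Suppose that $y\notin\Delta'_{[n]}$.

Let $n\geq4$. The image of $N^1(Z)\to N^1(M_\lambda)$ has dimension at least $2^n-1-n-\binom n2$, by Corollary \ref{cor:independent}. It is spanned by the classes $\eta'_J$ with $y\in\Delta'_J$. There is a partition of $[n]$ into two nonempty parts, of sizes $p$ and $n-p$, such that each such $J$ lies in one part. So there are at most $2^p+2^{n-p}-n-2\leq2^{n-1}-n$ of them. This gives $2^{n-1}\leq1+\binom n2$, which is false for $n\geq4$.

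Let $n=3$. Then $M_\lambda$ is a curve, with $D_{123}\cdot M_\lambda=-1$ and $D_{ij}\cdot M_\lambda=1$. By \eqref{eq:K},
\[ K_Z\cdot M_\lambda=-(2d-1)+3(d-1)=d-2\geq0. \]
But the fiber of $\beta'$ over $y$ is either a point or a $\PP^{d-1}$ on which $-K_Z$ is ample, so it cannot contain $M_\lambda$.
\end{proof}

\begin{proposition}\label{prop:three}
If $n\geq3$ and $\phi$ does not descend, then $n=3$ and $X\cong Y\cong\PP^2$. After identifying $X$ and $Y$ with $\PP^2$, the automorphism $\phi\delta$ descends.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:collinear}, the maps $q_k$ agree on the union of the collinear loci. The maps $\theta_{ij}$ also agree on this union, and map it onto $\PP(\TT_X)$. Some $q_k$ is of the second type in Proposition \ref{prop:small}. Therefore all of them are, with the same morphism $u$:
\[ q_k|_{D_{[n]}}=u\circ\theta_{e(k)},\qquad \alpha_k=\beta^*L_k+c_k\eta_{e(k)},\qquad c_k>0, \]
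for some pairs $e(1),\ldots,e(n)\subset[n]$. Two directions can be prescribed freely, so $q_k$ and $q_l$ agree on $D_{[n]}$ if and only if $e(k)=e(l)$.

\begin{claim}\label{claim:notexceptional}
The divisor $D_{[n]}$ is not $\beta'$-exceptional.
\end{claim}

\begin{proof}
Suppose that $D_{[n]}=D'_J$. By Lemma \ref{lem:collinear} with $X$ and $Y$ exchanged, this divisor contains the collinear loci of $Y[n]$. Their general points lie on no boundary divisor of $Y[n]$ but $D'_{[n]}$. So $J=[n]$, and all $e(k)$ are equal, say to $\{1,2\}$.

Let $I\neq\{1,2\}$. On a general fiber $T_I$ of $D_I\to\Delta_I$, the class $\sum\alpha_k$ is a multiple of $\eta_{12}$. Hence $\beta'(T_I)$ has dimension $d-1$ if $I\supsetneq\{1,2\}$, and $0$ otherwise. This is less than $\dim T_I$, so $D_I$ is one of the divisors $D'_J$. This accounts for all $D'_J$ except one, say $D'_{J_0}$, and $J_0\neq[n]$.

It follows that a $12$-line $\ell$ meets no $D'_J$ with $J\neq J_0$. Choose $k\notin J_0$. Then $\ell$ lies in the open subset of $Y[n]$ where the $k$-th point differs from all the others, which is also an open subset of $Y[n-1]\times Y$. Every $\alpha_l$ is positive on $\ell$, so both projections are nonconstant on $\ell$. This contradicts Lemma \ref{lem:line}.
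\end{proof}

By Claim \ref{claim:notexceptional}, the pairs $e(k)$ are distinct. They are the $n$ edges of a simple graph on $[n]$. Choose a spanning forest of this graph, with $r$ edges; note that $r\geq2$. The differences $v_i-v_j$ along the edges of the forest are part of a linear coordinate system on $V_x^n/V_x$, so their directions define a smooth morphism
\[ F_x^\circ\to\PP(V_x)^r. \]
Since $u$ is finite on $\PP(V_x)$, the locus in the target where the $r$ values of $u$ agree has dimension $d-1$. Its preimage has codimension at least $(r-1)(d-1)$, and contains $D'_{[n]}\cap F_x^\circ$. The latter is nonempty by Lemma \ref{lem:collinear}, so it has codimension at most $1$. Therefore
\[ (r-1)(d-1)\leq1, \]
that is, $r=d=2$. A simple graph with at least three edges and a spanning forest of two edges is a triangle, up to isolated vertices. So $n=3$, and each pair occurs once among the $e(k)$.

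The variety $\beta'(D_{123})\subset Y^3$ has dimension $5$. It is contained in the union of the cubes of the rational curves $u(\PP(V_x))$. These curves must then cover $Y$. If $Y$ were irrational, it would be ruled over a curve $C$ of positive genus, and $\beta'(D_{123})$ would lie in $Y\times_CY\times_CY$, which has dimension $4$. Hence $Y$ is rational, and by symmetry so is $X$. Lemma \ref{lem:surface} gives $Y\cong\PP^2$, and by symmetry $X\cong\PP^2$.

Finally, let $h_i$ and $\sigma_{ij}=h_i+h_j+\eta_{ij}$ be the pullbacks of $\OO(1)$ by $x_i$ and by the side $l_{ij}$ of Proposition \ref{prop:duality}. If $e(k)=\{1,2\}$, say, then
\[ \alpha_k=c_k\sigma_{12}+b_1h_1+b_2h_2+b_3h_3. \]
Each $x_i$ can be moved along a line while $l_{12}$ and the other two points stay fixed, so $b_i\geq0$. If $b_i>0$, then $\dim q_k(Z)$ is at least the dimension of the image of $(l_{12},x_i)$, which is at least $3$. Thus all $b_i$ vanish. It follows that $\beta'=\beta\phi$ and $\beta\delta$ contract the same curves, so $\phi\delta$ descends.
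\end{proof}

\subsubsection*{The case $n=2$}

\begin{proposition}\label{prop:two}
If $n=2$, then $\phi$ descends.
\end{proposition}

\begin{proof}
Let $E=\PP(\TT_X)$ and $E'=\PP(\TT_Y)$ be the two exceptional divisors, and let $\ell$ and $\ell'$ be lines in their fibers. Suppose that $\phi$ does not descend. Then $\beta'$ does not contract $\ell$, and $\beta$ does not contract $\ell'$.

First, $E\neq E'$. Otherwise $q_1=q_2$ on $E$, and the rational curves $q_1(\ell)$ cover $Y$, so $K_Y$ is negative on them. But \eqref{eq:K} gives $\beta'^*K_{Y^2}\cdot\ell=\beta^*K_{X^2}\cdot\ell=0$.

Next, $E'\cdot\ell>0$. Otherwise a general $\ell$ is disjoint from $E'$. By Lemma \ref{lem:line}, up to exchanging the factors, $\beta'(\ell)=C\times\{y\}$ for a curve $C$ and a point $y\notin C$. If $y'$ is a smooth point of $C$, then the strict transform of $C\times\{y'\}$ has numerical class $\ell-\ell'$. The pullback of an ample class on $X^2$ is negative on this class, a contradiction. By symmetry, $E\cdot\ell'>0$. In particular, $E\cap E'$ maps onto both $X$ and $Y$.

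\emph{The case $d\geq3$.} The class $\alpha_1-\alpha_2$ is trivial on $E'$. Each fiber of $E\to X$ contains a curve which lies in $E'$, so $(\alpha_1-\alpha_2)|_E$ is pulled back from $X$. Since $E\cap E'$ maps onto $X$, it is numerically trivial. Hence $\dim\beta'(E)=\dim q_1(E)\leq d<\dim E$, which contradicts $E\neq E'$.

\emph{The case $d=2$.} Every point of $Y$ equals $q_1(z)=q_2(z)$ for some $z\in E\cap E'$. One of $q_1,q_2$ is nonconstant on the line $\ell$ through $z$, so $Y$ is uniruled.

If $Y$ is rational, then $X$ is unirational, hence rational, and $Y\cong\PP^2$ by Lemma \ref{lem:surface}. The connected group $\mathrm{PGL}_3$ then acts on $Z$, transitively on $Z\setminus E'$. It preserves $E$, which is the union of the curves numerically equivalent to $\ell$. This again contradicts $E\neq E'$.

If $Y$ is irrational, let $\varpi:Y\to C$ be its ruling over a curve of positive genus. On each $\ell$, the maps $\varpi q_1$ and $\varpi q_2$ are constant, and they agree at $\ell\cap E'$. They therefore define one surjective morphism $E\to X\to C$, and $E$ is the strict transform of the component of $Y\times_CY$ which dominates $C$. Over an open subset of $C$, this component is a $(\PP^1\times\PP^1)$-bundle in which the diagonal is a Cartier divisor. So a general fiber of $E\to C$ is $\PP^1\times\PP^1$. The same fiber is $\PP(\TT_X|_B)$, where $B$ is a general fiber of $X\to C$. Then $B$ is a smooth rational curve with trivial normal bundle, and $\PP(\TT_X|_B)=\PP(\OO(2)\oplus\OO)$. This surface is not isomorphic to $\PP^1\times\PP^1$.
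\end{proof}

\subsection{Proofs of the main results}
For curves, we use \cite[Theorem 2]{Ma17}: if $X$ is a curve of genus other than $1$ and $n\geq3$, then $\Aut(X[n])=S_n\times\Aut(X)$.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Part (1) is Proposition \ref{prop:number}. For $d\geq2$, part (2) follows from Propositions \ref{prop:three} and \ref{prop:two}. Let $d=1$, in which case we may assume $n\geq3$. Comparing first Betti numbers shows that $X$ and $Y$ have the same genus. If it is $0$, we apply the theorem just quoted. If it is positive, then $X^n$ and $Y^n$ contain no rational curves, so each of $\beta$, $\beta'$ contracts the fibers of the other.

For part (3), we may assume by Proposition \ref{prop:three} that $\phi$ descends to $\gamma:X^n\to Y^n$. Then $\phi$ matches the exceptional divisors of $\beta$ and $\beta'$. So $\gamma$ matches their images, which are the diagonals of codimension at least $2$. Unless $(n,d)=(2,1)$, the small diagonal is among these, and it is the only one of dimension $d$. Hence $X\cong Y$.
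\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Suppose first that $(n,d)\neq(3,1)$, and that $\phi\in\Aut(X[n])$ descends to $\gamma$. As above, $\gamma$ permutes the diagonals of codimension at least $2$. These include the $n$ diagonals $\Delta_{[n]\setminus\{j\}}$, which are the ones of dimension $2d$. After composing with a natural automorphism, we may assume that $\gamma$ preserves each of them and fixes $\Delta_{[n]}$ pointwise. By Proposition \ref{prop:powers}, $\phi$ is then the composition of a shear and a natural automorphism.

By Theorem \ref{thm:iso}, an automorphism can fail to descend only on $\PP^2[3]$. There $A_X=0$, so those which descend are natural. Propositions \ref{prop:three} and \ref{prop:duality} show that they form a subgroup of index $2$, and give the stated group.

If $(n,d)=(3,1)$ and the genus is not $1$, we apply the quoted theorem. In genus $1$, every automorphism descends, and $X[3]$ is the blowup of $X^3$ along the small diagonal. This gives the second exceptional case.
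\end{proof}

Corollary \ref{cor:natural} follows from Theorem \ref{thm:aut}, Lemma \ref{lem:shears} and Proposition \ref{prop:duality}. Indeed, a curve of genus $1$ has $A_X\neq0$, while a variety of general type has a finite automorphism group, and hence $A_X=0$.

\appendix

\section{Some facts about algebraic groups}\label{app:groups}

Let $G=\Aut^0(X)$. The following results are standard; see for instance \cite{BSU13}.

\begin{enumerate}
\item[(A1)] The group $G$ is a connected algebraic group with Lie algebra $H^0(X,\TT_X)$, and $\Aut^0(X^n)=G^n$.
\item[(A2)] The group $G$ has a largest connected affine subgroup $G_{\mathrm{aff}}$, and $G/G_{\mathrm{aff}}$ is an abelian variety (Chevalley). It also has a largest abelian subvariety $A_X$. The latter is central, and contains every complete subvariety of $G$ through the identity.
\item[(A3)] The group $G$ acts on $\Alb(X)$ by translations. The kernel of $G\to\Alb(X)$ contains $G_{\mathrm{aff}}$ and is affine (Nishi--Matsumura). Consequently, holomorphic $1$-forms on $X$ vanish along the orbits of $G_{\mathrm{aff}}$, and $A_X\to\Alb(X)$ has finite kernel. This finite group contains all stabilizers in $A_X$, so a general point of $X$ has trivial stabilizer. If $A_X\neq0$, then Poincar\'e reducibility gives a nonconstant morphism $X\to A_X$.
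\item[(A4)] A morphism from a product of projective varieties to an abelian variety is a sum of morphisms from the factors. A morphism of abelian varieties which preserves the origin is a homomorphism.
\end{enumerate}

\end{document}
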